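\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cn}{\mathbb{C}^n}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\bpartial}{\bar{\partial}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\dv}{\,\mathrm{d}v}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the $p$-essential normality of principal Bergman submodules on strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Douglas, Guo and Wang: if $h$ is holomorphic near the closure of a bounded strongly pseudoconvex domain $\Omega\subset\cn$, then the submodule of $L_a^2(\Omega)$ generated by $h$ is $p$-essentially normal for all $p>n$. Using the three circles theorem, we replace the weight $|h|^2$ by a weight that gives an equivalent norm on holomorphic functions and to which H\"ormander's $L^2$ estimate applies. No kernel asymptotics or integral operators are needed, and a $C^2$ boundary suffices. As a consequence, we show that the submodule consists of all square integrable holomorphic multiples of $h$.
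\end{abstract}

\section{Introduction}

A commuting tuple $(T_1,\ldots,T_n)$ of bounded operators makes a Hilbert space into a \emph{Hilbert module} over $\C[z_1,\ldots,z_n]$, with $z_i$ acting as $T_i$. A closed invariant subspace is a \emph{submodule}, on which the tuple acts by restriction. Its orthogonal complement is a \emph{quotient module}, on which the tuple acts by compression. One calls a Hilbert module \emph{$p$-essentially normal} when every $[T_i,T_j^*]$ lies in the Schatten class $\mathcal{S}^p$.

Our module is the Bergman space $L_a^2(\Omega)$ of square integrable holomorphic functions on a bounded domain $\Omega\subset\cn$, with $T_i$ the multiplication $M_{z_i}$. A bounded holomorphic function $h$ generates the \emph{principal submodule}
\[
[h]=\overline{\{hf:~f\in L_a^2(\Omega)\}}.
\]

Arveson \cite{Arveson} conjectured that homogeneous polynomial submodules over the unit ball are $p$-essentially normal for $p>n$. Douglas \cite{Douglas} connected the question with $K$-homology, refined it, and raised it for strongly pseudoconvex domains. On the ball, principal submodules were treated by Guo and K.~Wang \cite{GW} for a homogeneous generator, and by Douglas and K.~Wang \cite{DW} and Fang and Xia \cite{FX} for an arbitrary polynomial. Recent preprints of Bruce and Dor-On \cite{BD} and of Ding, Fang and Tang \cite{DFT1} prove the homogeneous conjecture, and \cite{DFT2} treats all polynomial submodules over the ball. Their results do not include general domains or non-polynomial generators. In that generality one has the following theorem, due to Douglas, Guo and Y.~Wang \cite{DGW} for $C^\infty$ boundaries. Its Hardy space counterpart is in \cite{WX}.

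\begin{thm}[Theorem \ref{thm: main}]\label{thm: intro main}
Let $\Omega\subset\cn$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $h$ be holomorphic near $\overline{\Omega}$. Then $[h]$ is $p$-essentially normal for every $p>n$.
\end{thm}

The purpose of this paper is to simplify the proof. The argument in \cite{DGW} has two parts. The first is a growth inequality for $h$, obtained from a Weierstrass preparation with parameters, a generic choice of coordinates, and a M\"obius change of variables in the degenerate case. (Y.~Wang \cite{Wang} found a direct proof for polynomials on the ball.) The second inserts this inequality into integral operators. It relies on the boundary behavior of the Bergman kernel and of weighted reproducing kernels, the shape of Kobayashi balls, Rudin--Forelli estimates, Schur's test and interpolation.

We replace both parts. To approximate $\bar z_jhf$ by elements of $[h]$ is to solve $\bpartial u=f\,\mathrm{d}\bar z_j$ with a bound on $\int|u|^2|h|^2$. H\"ormander's theorem does not provide such a bound, because $-\log|h|^2$ is plurisuperharmonic and so has the wrong sign. Our main observation (Theorem \ref{thm: weight}) is that $|h|^2$ has a majorant $e^{-\varphi}$ of the right sign which gives an equivalent norm on holomorphic functions. The construction needs only Taylor's formula, the sub-mean inequality and Hadamard's three circles theorem. Apart from textbook facts of this kind, H\"ormander's estimate is the only result quoted in the proof of Theorem \ref{thm: intro main}.

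Several ingredients are borrowed. Lemma \ref{lem: growth} is a version of the logarithmic inequality in \cite[Section 3]{DGW}, with a new proof. Its combination with Jensen's inequality, and the reduction to Hankel-type operators, also come from \cite{DGW}. Logarithmic convexity over nonisotropic polydisks, and the comparison of maxima with means, are familiar from Kiselman's directional Lelong numbers \cite{Kiselman}; see \cite{Brudnyi} for related inequalities. Estimating Hankel operators through $\bpartial$ is a standard method (see \cite{Luecking}). So are modifying a weight before applying H\"ormander's theorem \cite{BO} and adding a bounded weight with large Hessian \cite{Catlin}.

The same weight gives a description of $[h]$. It was proved for the ball in \cite{DGW}, where a closing remark anticipates an extension to other domains.

\begin{thm}[Theorem \ref{thm: multiples}]
For $\Omega$ and $h$ as in Theorem \ref{thm: intro main},
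\[
[h]=\{hf:~f\in\Hol(\Omega),~hf\in L_a^2(\Omega)\}.
\]
\end{thm}

Section 2 contains the geometry we need and the statement of H\"ormander's estimate. The weight is constructed in Section 3, and Theorem \ref{thm: intro main} is proved in Section 4. Section 5 describes $[h]$ and gives an application to hypersurfaces.

\section{Preliminaries}

For a real $C^2$ function $\psi$, write
\[
L_\psi(w;\xi)=\sum_{j,k=1}^n\frac{\partial^2\psi(w)}{\partial z_j\partial\bar z_k}\xi_j\bar\xi_k .
\]

\begin{defn}
A bounded domain $\Omega\subset\cn$ is \emph{strongly pseudoconvex with $C^2$ boundary} if $\Omega=\{\rho<0\}$ for a real $\rho\in C^2(\cn)$ such that, at each $w\in\partial\Omega$, the gradient of $\rho$ is nonzero and $L_\rho(w;\cdot)$ is positive definite.
\end{defn}

As is well known, $\rho$ can be chosen so that
\begin{equation}\label{eqn: levi}
L_\rho(w;\xi)\geq2|\xi|^2,\qquad w\in\overline{\Omega},~\xi\in\cn.
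\end{equation}
Indeed, $L_\rho$ is positive definite on $\overline\Omega\cap\{\rho\geq-2\kappa\}$ for some $\kappa>0$. Take a smooth convex $\chi$, constant on $(-\infty,-2\kappa]$, with $\chi(x)=x$ for $x\geq-\kappa$. Take $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $\{\rho\leq-\kappa\}$. For small $\epsilon>0$, a large multiple of $\chi(\rho)+\epsilon\theta|z|^2$ will do. We fix such a $\rho$.

\medskip
\noindent{\bf Notations:}
\begin{enumerate}
\item Lebesgue measure is $v$, the volume of $E$ is $|E|$, and $\Av_Eu=|E|^{-1}\int_Eu\dv$. We write $A\lesssim B$ if $A\leq CB$, where $C$ does not depend on the points and functions that vary, and $A\approx B$ if also $B\lesssim A$.
\item Put $\delta=-\rho$ and
\[
\ell_w(\xi)=\sum_{j=1}^n\frac{\partial\rho(w)}{\partial z_j}\xi_j,\qquad d(w,z)=|z-w|^2+|\ell_w(z-w)|.
\]
\item Let $\bpartial\rho(w)$ be the vector $(\partial\rho(w)/\partial\bar z_j)_{j=1}^n$. Set $\nu_w=\bpartial\rho(w)/|\bpartial\rho(w)|$, or $\nu_w=(1,0,\ldots,0)$ if $\bpartial\rho(w)=0$. In both cases $\ell_w(\xi)=|\bpartial\rho(w)|\langle\xi,\nu_w\rangle$.
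\item For $w\in\Omega$ and $t>0$, define the box
\[
Q_w(t)=\{w+\lambda\nu_w+\eta:~\lambda\in\C,~\eta\perp\nu_w,~|\lambda|\leq t,~|\eta|^2\leq t\}.
\]
Its volume is $c_nt^{n+1}$. For $t\leq1$ it lies between the closed balls about $w$ of radii $t$ and $\sqrt{2t}$.
\end{enumerate}

Let $K$ be a compact balanced set of positive volume, such as $Q_w(t)-w$. If $u$ is plurisubharmonic near $z+K$, then
\begin{equation}\label{eqn: submean}
u(z)\leq\Av_{z+K}u.
\end{equation}
This follows by integrating over $\xi\in K$ the sub-mean inequality on the circle $z+e^{i\theta}\xi$.

\begin{lem}\label{lem: boxes}
Let $a>0$ be sufficiently small and put $Q_w=Q_w(a\delta(w))$.
\begin{itemize}
\item[(1)] There is $C$ such that $z\in Q_w\big(C(\delta(w)+d(w,z))\big)$ for all $z,w\in\Omega$.
\item[(2)] If $z\in Q_w$, then $|\delta(z)-\delta(w)|\leq\delta(w)/2$. In particular $Q_w\subset\Omega$.
\item[(3)] For measurable $g\geq0$ and $0\leq\sigma\leq1$,
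\[
\int_\Omega\delta(w)^\sigma\big(\Av_{Q_w}g\big)\dv(w)\lesssim\int_\Omega g\,\delta^\sigma\dv.
\]
\end{itemize}
\end{lem}

\begin{proof}
(1) Write $z-w=\lambda\nu_w+\eta$ with $\eta\perp\nu_w$. Then $|\eta|^2\leq d(w,z)$. Since $\delta+|\bpartial\rho|$ has a positive minimum on $\overline\Omega$ and $\Omega$ is bounded,
\[
|\lambda|\lesssim\big(\delta(w)+|\bpartial\rho(w)|\big)|\lambda|\lesssim\delta(w)+|\ell_w(z-w)|.
\]

(2) For $t\leq1$ and $z\in Q_w(t)$, Taylor's formula gives $|\delta(z)-\delta(w)|\lesssim d(w,z)\lesssim t$. Take $t=a\delta(w)$ with $a$ small.

(3) Let $z\in Q_w$. As $\bpartial\rho$ is Lipschitz on $\overline\Omega$, we have $d(z,w)\lesssim d(w,z)\lesssim\delta(w)\approx\delta(z)$. By (1), $w\in Q_z(C'\delta(z))$ for a constant $C'$. So for fixed $z$, the set $\{w:z\in Q_w\}$ has volume $\lesssim\delta(z)^{n+1}$, and on this set $\delta(w)^\sigma/|Q_w|\approx\delta(z)^{\sigma-n-1}$. Now apply Tonelli's theorem.
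\end{proof}

The next lemma is the usual truncation of the Levi polynomial.

\begin{lem}\label{lem: peak}
For each $w\in\Omega$ there is a positive function $G_w$ on $\Omega$ such that $-\log G_w$ is bounded, continuous and plurisubharmonic, and
\[
G_w(w)\leq2\delta(w),\qquad\delta(w)+d(w,z)\lesssim G_w(z)\quad(z,w\in\Omega).
\]
\end{lem}

\begin{proof}
Consider the holomorphic polynomial
\[
X_w(z)=2\delta(w)-2\ell_w(z-w)-\sum_{j,k=1}^n\frac{\partial^2\rho(w)}{\partial z_j\partial z_k}(z_j-w_j)(z_k-w_k).
\]
By Taylor's formula,
\[
\re X_w(z)=\delta(w)+\delta(z)+L_\rho(w;z-w)+o(|z-w|^2),
\]
uniformly in $w$. So by \eqref{eqn: levi} there is $r>0$ such that
\[
|X_w(z)|\geq\delta(w)+|z-w|^2,\qquad z,w\in\Omega,~|z-w|<r.
\]
For these $z$ and $w$, the definition of $X_w$ then gives $|\ell_w(z-w)|\lesssim|X_w(z)|$, and hence $\delta(w)+d(w,z)\lesssim|X_w(z)|$. Set
\[
G_w(z)=\begin{cases}\min\{|X_w(z)|,r^2/4\}&\text{if }|z-w|<r,\\ r^2/4&\text{if }|z-w|>r/2.\end{cases}
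\]
The two formulas agree where both apply. Locally $-\log G_w$ is either constant or the maximum of a constant and a pluriharmonic function, so it is continuous and plurisubharmonic. It is bounded because $\min\{\delta(w),r^2/4\}\leq G_w\leq r^2/4$. The two inequalities follow since $X_w(w)=2\delta(w)$ and $\delta(w)+d(w,z)$ is bounded.
\end{proof}

We use H\"ormander's estimate \cite{Hormander} in the following standard form; see \cite[Chapter VIII, \S6]{Demailly} or \cite[Appendix]{Blocki}.

\begin{thm}[H\"ormander]\label{thm: hormander}
Let $\Omega$ be a bounded pseudoconvex domain, $\phi$ a plurisubharmonic function on $\Omega$, and $\psi\in C^2(\Omega)$ strictly plurisubharmonic. Let $\alpha=\sum_j\alpha_j\,\mathrm{d}\bar z_j$ be a continuous $\bpartial$-closed form and $B\geq0$ a continuous function with
\begin{equation}\label{eqn: B}
\Big|\sum_{j=1}^n\overline{\alpha_j(z)}\,\xi_j\Big|^2\leq B(z)L_\psi(z;\xi),\qquad z\in\Omega,~\xi\in\cn.
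\end{equation}
If $Be^{-\phi-\psi}$ is integrable, then $\bpartial u=\alpha$ has a solution satisfying
\[
\int_\Omega|u|^2e^{-\phi-\psi}\dv\leq\int_\Omega Be^{-\phi-\psi}\dv.
\]
\end{thm}

\section{An Inequality}

From now on $h$ is holomorphic near $\overline\Omega$ and not identically zero on $\Omega$; when $h=0$ our theorems are trivial. This section is devoted to the following result.

\begin{thm}\label{thm: weight}
There is an increasing sequence of bounded continuous plurisubharmonic functions $\varphi_k$ on $\Omega$ whose limit $\varphi$ satisfies $|h|^2\leq e^{-\varphi}$ and
\begin{equation}\label{eqn: key}
\int_\Omega|f|^2e^{-\varphi}\delta^\sigma\dv\lesssim\int_\Omega|hf|^2\delta^\sigma\dv,\qquad f\in\Hol(\Omega),~0\leq\sigma\leq1.
\end{equation}
\end{thm}

Here is the plan. The boxes $Q_w(t)$ are swept out by analytic disks, so the growth of $h$ at one fixed scale controls its growth at all smaller scales. It follows that $|h|$ is dominated by a multiple of a power of $G_w$, whose value at $w$ is at most a constant times the geometric mean of $|h|$ on $Q_w$. The weight is the lower envelope of the squares of these majorants.

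Choose $t_0\in(0,1]$ so that $h$ is holomorphic and bounded on the connected open set $\{z:\dist(z,\Omega)<2\sqrt{t_0}\}$, which contains every $Q_w(t_0)$. After scaling, we may assume $|h|\leq1$ there. Put $t_1=t_0/e$, and fix the number $a$ of Lemma \ref{lem: boxes} so small that $9a\delta\leq t_1$ on $\Omega$. For $w\in\Omega$ define
\[
M_w(t)=\max_{Q_w(t)}\log|h|\quad(0<t\leq t_0),\qquad A(w)=\Av_{Q_w}\log|h|.
\]

\begin{lem}\label{lem: doubling}
There is $N>0$ such that, for all $w\in\Omega$, we have $M_w(t_1)\geq-N$ and
\[
M_w(t)\leq M_w(s)+N\log\frac ts,\qquad0<s\leq t\leq t_1.
\]
\end{lem}

\begin{proof}
The maximum of $|h|$ on the closed ball of radius $t_1$ about $w$ is a positive continuous function of $w\in\overline\Omega$. This ball lies in $Q_w(t_1)$, so $M_w(t_1)\geq-N$ with $N$ independent of $w$.

The box $Q_w(t)$ is the union of the analytic disks
\[
\{w+\tau^2\lambda\nu_w+\tau\eta:~|\tau|\leq\sqrt t\},\qquad|\lambda|\leq1,~\eta\perp\nu_w,~|\eta|\leq1.
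\]
By the three circles theorem, the maximum of $\log|h|$ on each disk is a convex function of $\log t$, unless it is identically $-\infty$. Hence their supremum $M_w(t)$ is convex in $\log t$. For $s<t\leq t_1$ this gives
\[
\frac{M_w(t)-M_w(s)}{\log(t/s)}\leq\frac{M_w(t_0)-M_w(t_1)}{\log(t_0/t_1)}\leq N.\qedhere
\]
\end{proof}

\begin{lem}\label{lem: growth}
There is a constant $C_0$ such that
\[
\log|h(z)|\leq A(w)+N\log\frac{G_w(z)}{\delta(w)}+C_0,\qquad z,w\in\Omega.
\]
\end{lem}

\begin{proof}
Put $s=a\delta(w)$ and $K=Q_w-w$. Let $z_0$ be a point of $Q_w$ where $|h|$ is largest. Since $K$ is convex and balanced,
\[
Q_w\subset z_0+2K\subset w+3K\subset Q_w(9s).
\]
So $u=\log|h|-M_w(9s)$ is nonpositive on $z_0+2K$, a set of volume $4^n|Q_w|$. By Lemma \ref{lem: doubling} and \eqref{eqn: submean},
\[
-N\log9\leq u(z_0)\leq\Av_{z_0+2K}u\leq4^{-n}\Av_{Q_w}u\leq4^{-n}\big(A(w)-M_w(s)\big).
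\]
That is,
\begin{equation}\label{eqn: max mean}
M_w(s)\leq A(w)+4^nN\log9.
\end{equation}

Now let $z\in\Omega$ and $t=C_1G_w(z)$. By Lemmas \ref{lem: boxes}(1) and \ref{lem: peak}, for a large constant $C_1$ we have $t\geq s$ and $z\in Q_w(t)$. If $t\leq t_1$, then $\log|h(z)|\leq M_w(t)$. If $t>t_1$, then $\log|h(z)|\leq0\leq M_w(t_1)+N$. In either case Lemma \ref{lem: doubling} yields
\[
\log|h(z)|\leq M_w(s)+N\log\frac ts+N.
\]
Together with \eqref{eqn: max mean}, this proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm: weight}}]
For $w\in\Omega$ define
\[
\phi_w(z)=-2\Big(A(w)+N\log\frac{G_w(z)}{\delta(w)}+C_0\Big),\qquad\varphi=\sup_{w\in\Omega}\phi_w.
\]
Each $\phi_w$ is bounded, continuous and plurisubharmonic by Lemma \ref{lem: peak}. By Lemma \ref{lem: growth}, $|h|^2\leq e^{-\varphi}$. For each rational $q$, Lindel\"of's theorem shows that countably many of the open sets $\{\phi_w>q\}$ cover $\{\varphi>q\}$. Hence $\varphi=\sup_i\phi_{w_i}$ for some sequence $(w_i)$, and we take $\varphi_k=\max_{i\leq k}\phi_{w_i}$.

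Let $f\in\Hol(\Omega)$. By \eqref{eqn: submean} for $\log|f|$ and Jensen's inequality,
\begin{equation}\label{eqn: jensen}
|f(w)|^2e^{2A(w)}\leq\exp\big(\Av_{Q_w}\log|hf|^2\big)\leq\Av_{Q_w}|hf|^2.
\end{equation}
Since $G_w(w)\leq2\delta(w)$, we have $e^{-\varphi(w)}\leq e^{-\phi_w(w)}\lesssim e^{2A(w)}$. Therefore
\[
|f(w)|^2e^{-\varphi(w)}\lesssim\Av_{Q_w}|hf|^2.
\]
Multiplying by $\delta(w)^\sigma$ and integrating, we obtain \eqref{eqn: key} from Lemma \ref{lem: boxes}(3).
\end{proof}

\section{Main Result}

We can now prove the main theorem.

\begin{thm}\label{thm: main}
Let $\Omega\subset\cn$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $h$ be holomorphic near $\overline{\Omega}$. Then the submodule $[h]$ of $L_a^2(\Omega)$ is $p$-essentially normal for every $p>n$.
\end{thm}

First we turn H\"ormander's estimate into a bound for the distance to $[h]$. Norms and distances are those of $L^2(\Omega)$, and $\varphi_k,\varphi$ are as in Theorem \ref{thm: weight}.

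\begin{lem}\label{lem: distance}
Let $g\in C^1(\Omega)\cap L^2(\Omega)$, and let $\psi\in C^2(\Omega)$ be bounded and strictly plurisubharmonic. If $B\geq0$ is continuous and integrable, and \eqref{eqn: B} holds for $\alpha=\bpartial g$, then
\[
\dist(hg,[h])^2\leq e^{2\|\psi\|_\infty}\int_\Omega Be^{-\varphi}\dv.
\]
\end{lem}

\begin{proof}
Theorem \ref{thm: hormander} with $\phi=\varphi_k$ gives $u_k$ such that $\bpartial u_k=\bpartial g$ and
\[
\|hu_k\|^2\leq\int_\Omega|u_k|^2e^{-\varphi_k}\dv\leq e^{2\|\psi\|_\infty}\int_\Omega Be^{-\varphi_k}\dv.
\]
As $\varphi_k$ is bounded, $u_k\in L^2(\Omega)$. So $g-u_k\in L_a^2(\Omega)$ and $h(g-u_k)\in[h]$, whence $\dist(hg,[h])\leq\|hu_k\|$. Let $k\to\infty$ and use dominated convergence.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm: main}}]
Let $P_h$ be the orthogonal projection of $L^2(\Omega)$ onto $[h]$. For $F\in[h]$ put
\[
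R_jF=z_jF,\qquad H_jF=(I-P_h)(\bar z_jF).
\]
Since $R_j^*F=P_h(\bar z_jF)$, for $F,F'\in[h]$ we have
\[
\langle[R_i,R_j^*]F,F'\rangle=\langle P_h(\bar z_jF),P_h(\bar z_iF')\rangle-\langle\bar z_jF,\bar z_iF'\rangle=-\langle H_jF,H_iF'\rangle.
\]
Thus $[R_i,R_j^*]=-H_i^*H_j$, and it is enough to show that $H_j\in\mathcal{S}^{2p}$ for each $j$.

Choose $\sigma$ with $n/p<\sigma<1$, and let $\psi=-\delta^{1-\sigma}$. This is the composition of $\rho$ with a convex increasing function, so by \eqref{eqn: levi},
\[
L_\psi(z;\xi)\geq(1-\sigma)\delta(z)^{-\sigma}|\xi|^2.
\]
For $f\in L_a^2(\Omega)$, apply Lemma \ref{lem: distance} with $g=\bar z_jf$, so that $\bpartial g=f\,\mathrm{d}\bar z_j$, and with $B=(1-\sigma)^{-1}|f|^2\delta^\sigma$. Together with \eqref{eqn: key} this gives
\[
\|H_j(hf)\|^2\lesssim\int_\Omega|f|^2e^{-\varphi}\delta^\sigma\dv\lesssim\int_\Omega|hf|^2\delta^\sigma\dv.
\]
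By density,
\begin{equation}\label{eqn: hankel}
\|H_jF\|^2\lesssim\int_\Omega|F|^2\delta^\sigma\dv,\qquad F\in[h].
\end{equation}

Let $(F_m)$ be any orthonormal sequence in $[h]$. By \eqref{eqn: submean}, evaluation at $w$ is a functional of norm at most $|Q_w|^{-1/2}$ on $L_a^2(\Omega)$. So Bessel's inequality gives $\sum_m|F_m(w)|^2\lesssim\delta(w)^{-n-1}$. By \eqref{eqn: hankel} and Jensen's inequality for the probability measures $|F_m|^2\dv$,
\[
\sum_m\langle H_j^*H_jF_m,F_m\rangle^p\lesssim\sum_m\int_\Omega|F_m|^2\delta^{\sigma p}\dv\lesssim\int_\Omega\delta^{\sigma p-n-1}\dv.
\]
The last integral is finite, because $\sigma p-n-1>-1$ and the gradient of $\delta$ does not vanish on $\partial\Omega$. In particular, for $\epsilon>0$ the spectral subspace of $H_j^*H_j$ for $[\epsilon,\infty)$ contains no infinite orthonormal sequence. So $H_j^*H_j$ is compact. Taking the $F_m$ to be its eigenvectors, we get $H_j^*H_j\in\mathcal{S}^p$, that is, $H_j\in\mathcal{S}^{2p}$.
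\end{proof}

\section{The Geometric Arveson--Douglas Conjecture}

The geometric form of the conjecture \cite{EE,KS} concerns the submodule
\[
\PP_V=\{F\in L_a^2(\Omega):~F|_{V\cap\Omega}=0\}
\]
attached to an analytic set $V$, and its quotient module $\PP_V^\perp$. To apply Theorem \ref{thm: main} to a hypersurface, one must know that $[h]$ contains every square integrable multiple of $h$. In \cite{DGW} this is shown on the ball by dilation. Lemma \ref{lem: distance} allows us to use a cutoff instead.

\begin{thm}\label{thm: multiples}
For $\Omega$ and $h$ as in Theorem \ref{thm: main},
\[
[h]=\{hf:~f\in\Hol(\Omega),~hf\in L_a^2(\Omega)\}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem: doubling} and \eqref{eqn: max mean}, $e^{A(w)}\gtrsim\delta(w)^N$. So if $f_m\in\Hol(\Omega)$ and $(hf_m)$ converges in $L^2(\Omega)$, then \eqref{eqn: jensen} shows that $(f_m)$ converges locally uniformly. Hence the set on the right is closed, and it contains $[h]$.

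Conversely, let $f\in\Hol(\Omega)$ with $hf\in L^2(\Omega)$. By \eqref{eqn: key}, $|f|^2e^{-\varphi}$ is integrable. Take a smooth $\chi:\mathbb{R}\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\epsilon>0$ put
\[
g_\epsilon=\chi(\delta/\epsilon)f,\qquad\psi=e^{-\delta/\epsilon}.
\]
Then $g_\epsilon$ has compact support in $\Omega$. The function $\psi$ is strictly plurisubharmonic, with $0<\psi<1$ and
\[
L_\psi(z;\xi)\geq\epsilon^{-2}e^{-\delta(z)/\epsilon}|\ell_z(\xi)|^2.
\]
So \eqref{eqn: B} holds for $\alpha=\bpartial g_\epsilon$ with $B=e^2\chi'(\delta/\epsilon)^2|f|^2$. By Lemma \ref{lem: distance},
\[
\dist(hg_\epsilon,[h])^2\lesssim\int_{\{0<\delta\leq2\epsilon\}}|f|^2e^{-\varphi}\dv,
\]
with a constant independent of $\epsilon$. As $\epsilon\to0$, the right side tends to $0$ and $hg_\epsilon\to hf$ in $L^2(\Omega)$. Therefore $hf\in[h]$.
\end{proof}

Call $h$ a \emph{minimal defining function} of $V$ if it vanishes on $V$ and locally divides every holomorphic function that vanishes on $V$. By the solution of the second Cousin problem \cite[Section 5.5]{HormanderBook}, every analytic set of pure codimension $1$ in a pseudoconvex domain $U$ with $H^2(U,\mathbb{Z})=0$ has one. This applies, for instance, when $U$ is a ball.

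\begin{thm}\label{thm: hypersurface}
Let $\Omega$ be as in Theorem \ref{thm: main}, and let $V$ be an analytic set with a minimal defining function $h$ on a neighborhood of $\overline\Omega$. Then $\PP_V=[h]$, and both $\PP_V$ and $\PP_V^\perp$ are $p$-essentially normal for every $p>n$.
\end{thm}

\begin{proof}
The equality follows from Theorem \ref{thm: multiples}, so Theorem \ref{thm: main} applies to $\PP_V$. For the quotient, let $M_j$ be multiplication by $z_j$ on $L^2(\Omega)$. Then $[M_j,P_h]=-(H_jP_h)^*\in\mathcal{S}^{2p}$. The same holds for the generator $1$. Hence the projection $\Pi=P_1-P_h$ onto $\PP_V^\perp$ satisfies $[M_j,\Pi]\in\mathcal{S}^{2p}$, and
\[
[\Pi M_i\Pi,\Pi M_j^*\Pi]=\Pi M_j^*(I-\Pi)M_i\Pi-\Pi M_i(I-\Pi)M_j^*\Pi\in\mathcal{S}^p.\qedhere
\]
\end{proof}

\begin{rem}
The geometric conjecture predicts the wider range $p>n-1$ for the quotient module of a hypersurface. Our argument, like that of \cite{DGW}, reaches only $p>n$.
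\end{rem}

\end{document}
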